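# The exact critical load of supervised Hebbian learning from small datasets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of a Hopfield network that learns archetypes from labelled noisy examples has been derived under the replica-symmetric ansatz. We remove this ansatz when the dataset entropy $\rho$ is large, and determine the free-energy landscape in closed form at every temperature $0\le T<1$. The critical load is asymptotic to $\gamma_c(T)\rho^{-4}$ with an explicit constant; in particular $\gamma_c(0)=\frac{4}{243}\max_{0<s\le1}s^3/\arcsin s$. The replica-symmetric prediction is asymptotically exact above a temperature $T_*\le1/3$ and is too small below it. At $T=0$ the true value is about 8% larger. We also locate the equilibrium transition and show that the limiting landscape has no mixture states. The proof reduces the hidden layer of the associated Boltzmann machine to a spherical spin glass with full replica symmetry breaking.

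---

Since Hopfield's proposal [1], the standard account of associative memory has been the phase diagram of Amit, Gutfreund and Sompolinsky [2], which concerns patterns handed to the network intact. Alemanno, Aquaro, Kanter, Barra and Agliari [3] extended it to a network that sees only labelled noisy examples. Their main result is a critical load $\alpha_c(T,\rho)$ that decreases with a dataset entropy $\rho$. It rests on the replica-symmetric (RS) ansatz, as do the related studies of partly Gaussian patterns [4,5]. Later work treated one step of replica symmetry breaking (RSB) in dense learning networks [6] and estimated the capacity of the unsupervised rule by random duality [7]. The equilibrium free energy of the Hopfield model is now known, as a variational formula, for binary [8] and Gaussian [9] patterns. None of these results gives the exact load at which the retrieval states of the supervised network disappear. Here we obtain that load, with proof and in closed form, for datasets that carry little information.

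There are $K$ archetypes with independent uniform entries $\xi_i^\mu=\pm1$, $i\le N$. Each has $M$ examples $\eta_i^{\mu a}=\xi_i^\mu\chi_i^{\mu a}$, where the $\chi$'s are independent signs of mean $r$. Put $\rho=(1-r^2)/(Mr^2)$ and $\tau=(1+\rho)^{-1/2}$. The supervised Hamiltonian of [3] is

$$\mathcal H(\sigma)=-\frac1{2N}\sum_{\mu=1}^K\Big(\sum_{i=1}^NX_i^\mu\sigma_i\Big)^2,\qquad X_i^\mu=\frac{\tau}{Mr}\sum_{a=1}^M\eta_i^{\mu a},\qquad \sigma\in\{\pm1\}^N.\tag{1}$$

We first send $N\to\infty$ with $K/N\to\alpha>0$, and then take

$$\rho\to\infty,\qquad M/\rho^2\to\infty,\qquad \alpha(1+\rho)^4\to\gamma\in[0,\infty).\tag{2}$$

The first two conditions mean $r^{-4/3}\ll M\ll r^{-2}$. The approximation $M\gg1$ at fixed $\rho$, used in [3], is compatible with the second.

The answer involves three one-neuron quantities. Fix $0\le T<1$ and let $f(u)=T\log2\cosh(u/T)$, with $f(u)=|u|$ at $T=0$. Let $Z,Z_s$ be standard Gaussians with correlation $s$. Define $R>0$, $\kappa$ and $C$ by

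$$R=\mathbb E[Zf'(RZ)],\qquad \kappa=\mathbb E[(3Z-Z^3)f'(RZ)],\qquad C(s)=\mathbb E[f'(RZ)f'(RZ_s)],\tag{3}$$

and set

$$\Lambda(q)=\min_{q<s\le1}\frac{C(s)}{s-q},\qquad \mathcal E(q)=\frac12\int_q^1\sqrt{\Lambda(p)}\,dp.\tag{4}$$

The order parameters are the Mattis magnetizations $m_\mu=N^{-1}\sum_i\xi_i^\mu\sigma_i$, rescaled as $\hat m=m/(\tau R)$. Theorem 1 below shows that, up to a constant and to leading order, the free energy at $\hat m\approx t\in\mathbb R^K$ is $-NR\tau^4\,\Theta(t)$, where

$$\Theta(t)=\frac{\kappa}{12}\sum_\mu t_\mu^4+\sqrt\gamma\;\mathcal E(|t|^2),\qquad |t|\le1.\tag{5}$$

The phase diagram follows (Theorem 2). Retrieval wells exist exactly for $\gamma<\gamma_c(T)$, that is,

$$\boxed{\;\alpha_c(T,\rho)\sim\frac{\gamma_c(T)}{\rho^4},\qquad \gamma_c(T)=\frac{4\kappa^2}{243}\,\max_{0<s\le1}\frac{s^3}{C(s)}\;}\tag{6}$$

The wells lie at $\hat m=\pm\sqrt{q_*}\,\mathbf e_\mu$, where $q_*$ is the larger root of the self-consistency equation

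$$\gamma=\Gamma(q):=\frac{\kappa^2}{9}\max_{q\le s\le1}\frac{q^2(s-q)}{C(s)}.\tag{7}$$

The RS equations of [3] reduce in the limit (2) to (7) with $s$ fixed at $1$. They therefore give the right threshold precisely when the maximum in (6) is at $s=1$, which happens if and only if $T\ge T_*$ (Corollary 2). At $T=0$ we have $\kappa^2=2/\pi$ and $C(s)=\frac2\pi\arcsin s$. With $\vartheta\approx1.3242$ the root of $\tan\vartheta=3\vartheta$,

$$\gamma_c(0)=\frac4{243}\frac{\sin^3\vartheta}{\vartheta}\approx0.01134,\qquad\text{whereas}\qquad\gamma_c^{\rm RS}(0)=\frac{8}{243\pi}\approx0.01048.\tag{8}$$

For comparison, replica calculations put the RSB correction for binary patterns at about 0.2% [10].

Equation (6) also turns the scaling $M\sim r^{-2}$ of [3] into a sharp threshold. At small load and $T=0$, the number of examples needed per archetype is asymptotic to $(\alpha/\gamma_c)^{1/4}r^{-2}\approx3.06\,\alpha^{1/4}r^{-2}$. Retrieval states thus survive far beyond the signal-to-noise condition $\alpha(1+\rho)^2+\rho\lesssim1$ of [3]. Their overlap is small, since the data carry little information, but it exceeds 80% of the overlap $\sqrt{2/\pi}\,\tau$ of the majority vote.

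The mechanism is visible in the hidden layer of the Boltzmann machine equivalent to (1). For large $\rho$ the weights $X_i^\mu$ are nearly Gaussian, so the mean hidden-layer landscape is nearly rotation invariant. Only a fourth cumulant, of order $\rho^{-2}$, favours the archetypes. It competes with fluctuations of order $\sqrt\alpha$, which form a spherical spin glass whose ground state can be computed exactly.

The results are asymptotic in $\rho$, and they concern the landscape rather than basins of attraction. As in [11], we define retrieval by a barrier. Above $\gamma_c$ we exclude barriers of order $N\rho^{-2}$, the scale of the whole landscape, and make no claim about barriers of smaller order.

---

# Supplementary Material

## 1. Introduction

Sec. 2 computes the mean hidden-layer landscape and Sec. 3 treats its fluctuations. Sec. 4 solves the resulting spherical model. Sec. 5 transfers the solution to the neurons, and Sec. 6 derives the phase diagram.

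Several tools are borrowed. Hidden variables were used to study retrieval in [12], and their landscape is a projection-pursuit objective in the sense of [13]. The Lindeberg argument follows [14], and the restriction of a spherical model to sections follows [15]. Treating finitely many patterns separately is also a step in [8]. The only spin-glass theorem we need is the ground-state formula of Chen and Sen [16] (see also [17]), stated in Sec. 4.

**Definition 1.** For $B\subset\mathbb R^K$, the restricted pressure (minus the free energy per neuron) is

$$F(B)=\frac TN\log\sum_{\sigma:\,\hat m(\sigma)\in B}e^{-\mathcal H(\sigma)/T}.$$

At $T=0$, every expression $T\log\sum e^{(\cdot)/T}$ means a maximum.

**Definition 2.** Let $B^\delta$ be the union of the closed $\ell^\infty$-balls of radius $\delta$ centred in $B$. Let $B^{-\delta}$ be the set of centres of such balls contained in $B$. Put $\Theta(B)=\sup\{\Theta(t):t\in B,\ |t|\le1\}$, with $\sup\emptyset=-\infty$.

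**Definition 3.** Fix $T$ and a sequence of parameters satisfying (2). A statement holds *w.h.p.* if, for every sufficiently late member of the sequence, its probability tends to one as $N\to\infty$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to (2) and are uniform in large $N$. The letter $L$ denotes constants depending only on $T$, $\gamma$ and fixed tolerances.

We write $X_i,\xi_i\in\mathbb R^K$ for rows, $|\cdot|$ for the Euclidean norm and $\mathbb S$ for the unit sphere of $\mathbb R^K$. With $b=\tau/(Mr)$,

$$Mb^2\le1,\qquad Mb^2(1-r^2)=1-\tau^2.$$

The entries of $X$ are i.i.d. and symmetric, have variance one, and are bounded by $\sqrt M$. Hoeffding's lemma gives $\mathbb Ee^{uX_i^\mu}\le\cosh(\tau u)e^{u^2/2}\le e^{u^2}$.

## 2. Signal analysis

**Lemma 1.**

(i) The function $G(v)=\mathbb Ef(\sqrt vZ)$ is strictly concave, and $G(v)-v/2$ has a unique maximizer $v=R^2\in(0,1]$. Its maximum $g$ exceeds $f(0)$, and $\kappa=-4R^3G''(R^2)>0$.

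(ii) $C$ is an odd power series with positive odd coefficients, $C(1)\le1$, and $(C')^{-1/2}$ is concave on $[0,1]$.

(iii) $\ell(s):=sC'(s)/C(s)$ increases strictly from $1$, and $\ell(s)\le(1-s^2)^{-1/2}$.

*Proof.* We use the representation of the logistic law as a Gaussian scale mixture [18]. For $T>0$, the Fourier transform of $f''$ is

$$\frac{\pi Tk}{\sinh(\pi Tk/2)}=2\prod_{n\ge1}\Big(1+\frac{T^2k^2}{4n^2}\Big)^{-1}=2\,\mathbb Ee^{-Vk^2/2},\qquad V=\frac{T^2}2\sum_{n\ge1}\frac{E_n}{n^2},$$

where the $E_n$ are independent unit exponentials. Hence, for all $T\ge0$,

$$f(u)=\mathbb E|u+\sqrt VZ|=f(0)+\int_0^\infty(1-\cos ku)\,w(k)\,dk,\qquad w(k)=\frac{2\,\mathbb Ee^{-Vk^2/2}}{\pi k^2}\le\frac2{\pi k^2}.\tag{S1}$$

(i) By (S1), $G(v)=\sqrt{2/\pi}\,\mathbb E\sqrt{v+V}$. Thus $G''<0$, and $2G'$ decreases from $1/T>1$ to $0$. The equation $2G'(R^2)=1$ is the first equation of (3), and Cauchy–Schwarz gives $R^2\le C(1)\le1$. Gaussian integration by parts gives the formula for $\kappa$.

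(ii) Since $f'(u)=\mathbb E\,\mathrm{sign}(u+\sqrt VZ)$, the arcsine law for Gaussian signs gives

$$C(s)=\frac2\pi\mathbb E\arcsin\frac s{\sqrt A},\qquad C'(s)=\frac2\pi\mathbb E(A-s^2)^{-1/2}.$$

Here $A=(1+V/R^2)(1+V'/R^2)\ge1$, with $V'$ an independent copy of $V$. This gives the signs of the coefficients. Each function $(A-s^2)^{1/4}$ is concave, and the power mean $y\mapsto(\mathbb Ey^{-2})^{-1/2}$ is concave and increasing. So $(C')^{-1/2}$ is concave.

(iii) Positivity of the coefficients makes $\log C(e^x)$ strictly convex, so $\ell$ increases strictly. Also $C(s)\ge sC'(0)$ and $C'(s)\le C'(0)(1-s^2)^{-1/2}$. ∎

Set $z_0=(g-f(0))/3$, so that $0<z_0\le R/3$.

**Proposition 1.** Uniformly in $K$, in $z_0\le|z|\le2$ and in $|h|\le\tau$,

$$\mathbb Ef(X_i\cdot z+\xi_i\cdot h)=G(v)-\tfrac13G''(v)\,\|\tau z+h\|_4^4+o(\tau^4),\qquad v=|z|^2+2\tau\,h\cdot z+|h|^2.$$

*Proof.* Put $y=\tau z+h$, so that $|y|\le3\tau$ and $v=(1-\tau^2)|z|^2+|y|^2$. The characteristic function of $X_i\cdot z+\xi_i\cdot h$ is

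$$\phi(k)=\prod_\mu\mathrm{Re}\big[e^{ikh_\mu}\psi(kz_\mu)\big],\qquad\psi(u)=(\cos bu+ir\sin bu)^M.$$

For $|bu|\le1/2$,

$$\log|\psi(u)|=-\tfrac12(1-\tau^2)u^2+O(u^4/M),\qquad\arg\psi(u)=\tau u+O(\tau|u|^3/M).$$

For $0\le k\le\tau^{-1/2}$, expand $\log\cos(kh_\mu+\arg\psi(kz_\mu))$ and sum over $\mu$. This gives

$$\log\phi(k)=-\frac{vk^2}2-\frac{k^4}{12}\|y\|_4^4+O\Big(\tau^6k^6+\frac{k^4}M\Big).$$

All terms after the first are $o(1)$ in this range, so

$$\phi(k)=e^{-vk^2/2}\Big[1-\frac{k^4}{12}\|y\|_4^4+O\big((\tau^6+M^{-1})(k^4+k^8)\big)\Big].\tag{S2}$$

For larger $k$ we use a weighted-mean argument of the kind used by Haagerup [19]. Once $\tau^2\le1/2$,

$$|\psi(u)|=\big(1-(1-r^2)\sin^2bu\big)^{M/2}\le\exp\big(-\pi^{-2}\,\mathrm{dist}(u,\pi\mathbb Z/b)^2\big).$$

For $z_\mu\ne0$ put $P_\mu=\pi/(b|z_\mu|)\ge\sqrt M$. Jensen's inequality with weights $z_\mu^2/|z|^2$ gives

$$|\phi(k)|\le\sum_\mu\frac{z_\mu^2}{|z|^2}\exp\big(-\pi^{-2}|z|^2\,\mathrm{dist}(k,P_\mu\mathbb Z)^2\big).$$

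Integrating separately around each multiple of $P_\mu$,

$$\int_{\tau^{-1/2}}^\infty|\phi(k)|\,w(k)\,dk\le Le^{-1/(L\tau)}+L\sum_{j\ge1}\frac1{j^2M}=o(\tau^4).$$

Now insert these estimates into (S1), using $\int_0^\infty k^4e^{-vk^2/2}w\,dk=-4G''(v)$ and $1/M=o(\tau^4)$. The Gaussian terms of (S2) have exponentially small tails beyond $\tau^{-1/2}$. ∎

## 3. Noise analysis

**Definition 4.** For $|z|\le2$ and $|h|\le1$, let

$$Y(z,h)=\frac1{\sqrt{NK}}\sum_{i=1}^N\big[f(X_i\cdot z+\xi_i\cdot h)-\mathbb Ef(X_i\cdot z+\xi_i\cdot h)\big].$$

Let $H$ be the centred Gaussian field on $\mathbb S$ with covariance $\zeta(x\cdot x')/K$, where $\zeta(s)=\int_0^sC$. For $x\in\mathbb S$ put

$$\mathcal L_Y(x)=\frac\kappa{12}\|x\|_4^4+\frac{\sqrt\gamma}RY(Rx,0),\qquad\mathcal L_H(x)=\frac\kappa{12}\|x\|_4^4+\sqrt\gamma\,H(x).$$

Write $\mathrm{osc}_\delta$ for the largest increment of a field between points at distance at most $\delta$.

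**Lemma 2.** We have $\mathbb E\sup|Y|\le L$, and for $\delta\le1$,

$$\mathbb E\,\mathrm{osc}_\delta Y+\mathbb E\,\mathrm{osc}_\delta H\le\omega(\delta):=L\delta\sqrt{\log(3/\delta)}.$$

The variables $\sup|Y|$, $\mathrm{osc}_\delta Y$ and $\sup_A\mathcal L_Y$, for any nonempty $A\subset\mathbb S$, have variance at most $LM/K$.

*Proof.* Since $f$ is 1-Lipschitz, the increments of $Y$ have sub-Gaussian norm at most $LK^{-1/2}(|z-z'|+|h-h'|)$. Also $\mathbb E(H(x)-H(x'))^2\le|x-x'|^2/K$. The index sets have $\delta$-nets of size $(L/\delta)^{2K}$, so Dudley's entropy bound [20, Cor. 2.2.8] gives the expectations.

Next, resample one pair $(\xi_i^\mu,X_i^\mu)$. Evaluating at the old maximizer $(z,h)$ shows that $\sup|Y|$ drops by at most $2(NK)^{-1/2}(\sqrt M|z_\mu|+|h_\mu|)$. The squares of these bounds sum to at most $LM/K$, and the one-sided Efron–Stein inequality [21, Thm. 3.1] applies. The other two suprema are treated in the same way. ∎

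**Proposition 2.** For $\epsilon>0$ and any deterministic nonempty $A\subset\mathbb S$, w.h.p.

$$\Big|\sup_A\mathcal L_Y-\mathbb E\sup_A\mathcal L_H\Big|\le\epsilon.$$

How late one must go in the sequence (2) does not depend on $A$.

*Proof.* By Lemma 2 it suffices to compare expectations. Replace $A$ by a $\delta$-net of at most $(3/\delta)^K$ of its points. Then replace the maximum by $(\lambda K)^{-1}\log\sum_xe^{\lambda K\mathcal L(x)}$. These two steps cost at most $L\omega(\delta)+\lambda^{-1}\log(3/\delta)$.

Write $Y(Rx,0)/R=(NK)^{-1/2}\sum_iU_i(x)$ and $H=(NK)^{-1/2}\sum_iH_i$. Here $U_i(x)$ is $f(RX_i\cdot x)/R$ minus its mean, and the $H_i$ are independent Gaussian fields with covariance $\zeta$.

The covariances nearly agree. By (S2) the law of $X_i^\mu$ tends to that of $Z$, and both have variance one. We can therefore couple them, independently in $\mu$, so that $\mathbb E(X_i^\mu-Z^\mu)^2=o(1)$. Then $\mathbb E(X_i\cdot x-\sum_\mu Z^\mu x_\mu)^2=o(1)$ uniformly on $\mathbb S$. Since $\mathrm{Cov}(f(RZ),f(RZ_s))=R^2\zeta(s)$,

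$$\Delta:=\sup_{x,x'}\big|\mathbb EU_i(x)U_i(x')-\zeta(x\cdot x')\big|=o(1).$$

Now replace $U_i$ by $H_i$, one index at a time. With $\nu=\lambda\sqrt{\gamma K/N}$, each replacement changes the expectation by

$$(\lambda K)^{-1}\,\mathbb E\big[\log\langle e^{\nu U_i}\rangle-\log\langle e^{\nu H_i}\rangle\big],$$

where $\langle\cdot\rangle$ is a probability measure on the net independent of both fields. Expand in $\nu$. The linear terms vanish, and the quadratic terms differ by at most $\nu^2\Delta$.

For $0\le u\le1$, the third derivative of $\log\langle e^{uU_i}\rangle$ is bounded by $8\langle|U_i|^3e^{uU_i}\rangle\langle e^{-uU_i}\rangle$. Its mean is at most $L$, by Cauchy–Schwarz and sub-Gaussianity. The same holds for $H_i$.

The $N$ replacements thus cost at most $L\lambda\Delta+L\lambda^2\sqrt{K/N}=o(1)$. Choose $\delta$ small and then $\lambda$ large. ∎

## 4. Ground state of the spherical model

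**Lemma 3.** For $q\in(0,1)$ the minimum in (4) is attained at a unique $s=s(q)$, and $q/s(q)$ increases continuously and strictly from $0$ to $1$. If $s<1$, then $q/s=1-1/\ell(s)$ and $\Lambda(q)=C'(s)$. In all cases,

$$\Lambda'(q)=\frac{\Lambda(q)}{s-q},\qquad\mathcal E(q)=(s-q)\sqrt{\Lambda(q)}+\int_s^1\sqrt{C'(p)}\,dp.\tag{S3}$$

In particular, $\mathcal E$ is continuous, decreasing and concave on $[0,1]$.

*Proof.* The $s$-derivative of $C(s)/(s-q)$ has the sign of $(s-q)C'(s)-C(s)$. This expression increases strictly in $s$ and is negative at $s=q$. So either it has a root $s<1$, where $q=s(1-1/\ell(s))$, or the minimizer is $s=1$. Lemma 1(iii) gives the monotonicity, and $s(q)$ is continuous and piecewise smooth.

The envelope theorem gives $\Lambda'$. The derivative of the right side of the second identity is

$$-\tfrac12\sqrt\Lambda+s'(q)\big(\sqrt\Lambda-\sqrt{C'(s)}\big)=-\tfrac12\sqrt\Lambda,$$

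and both sides vanish as $q\to1$. Finally, $\Lambda(q)\le1/(1-q)$, so $\mathcal E$ is finite. ∎

We use the following form of [16, Thm. 1]. Consider a spherical model on $\{|\sigma|^2=n\}\subset\mathbb R^n$, with external field $h$ and covariance $n\tilde\zeta(\sigma\cdot\sigma'/n)$. Assume that $\tilde\zeta$ is a polynomial with nonnegative coefficients and $\tilde\zeta(0)=\tilde\zeta'(0)=0$. Then its expected maximum, divided by $n$, converges to

$$\min_\varphi\ \frac12\Big[h^2\varphi(0)+\int_0^1\Big(\tilde\zeta''\varphi+\frac1\varphi\Big)\Big].\tag{S4}$$

The minimum is over continuous, positive, concave, nonincreasing functions $\varphi$ on $[0,1]$.

**Proposition 3.** Fix $d\ge1$ and $u\in\mathbb R^d$ with $q=|u|^2\in(0,1)$. Then

$$\lim_{K\to\infty}\mathbb E\max\{H(x):x\in\mathbb S,\ (x_1,\dots,x_d)=u\}=\mathcal E(q).$$

*Proof.* For a series $D$ with nonnegative coefficients, let $H_D$ have covariance $K^{-1}\int_0^{x\cdot x'}D$, so that $H=H_C$.

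Suppose first that $D$ is a polynomial. Write $x=(u,\sqrt{1-q}\,y)$, so that $x\cdot x'=q+(1-q)\,y\cdot y'$, and expand the covariance in $y\cdot y'$. The constant term contributes a single centred variable. By rotation invariance, the linear term acts as an external field with $h^2\to(1-q)D(q)$. After an affine change of variable and a rescaling of $\varphi$, (S4) shows that the limit for $H_D$ is $\min_\varphi\mathcal Q_D(\varphi)$, where $\varphi$ now lives on $[q,1]$ and

$$2\mathcal Q_D(\varphi)=D(q)\varphi(q)+\int_q^1\Big(D'\varphi+\frac1\varphi\Big)=D(1)\varphi(1)+\int_q^1\Big(D|\varphi'|+\frac1\varphi\Big).$$

The last form shows that $\mathcal Q_D$ is increasing in $D$.

Let $C_n$ be the Taylor polynomial of $C$ of degree $n$, and let $\epsilon_n=C(1)-C_n(1)\to0$. Then $C_n\le C\le C_n+\epsilon_n$ on $[0,1]$. By the Jensen and Sudakov–Fernique inequalities, adding an independent copy of $H_D$ raises an expected maximum by an amount in $[0,\sqrt{D(1)}]$. Hence every limit point for $H$ lies between

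$$\min\mathcal Q_{C_n+\epsilon_n}-\sqrt{\epsilon_n}\qquad\text{and}\qquad\min\mathcal Q_{C_n}+\sqrt{\epsilon_n}.$$

It remains to show $\inf\mathcal Q_C=\mathcal E(q)$. With $s=s(q)$, define $D_*(p)=\Lambda(q)(p-q)$ on $[q,s]$ and $D_*=C$ on $[s,1]$. By (4), $D_*\le C$. Therefore, for every $\varphi$, the arithmetic–geometric mean inequality and (S3) give

$$\mathcal Q_C(\varphi)\ge\mathcal Q_{D_*}(\varphi)\ge\int_q^1\sqrt{D_*'}=\mathcal E(q).$$

Conversely, take $\varphi=\delta+(D_*')^{-1/2}$. This function is constant if $s=1$. Otherwise it equals $\delta+\min\{C'(s)^{-1/2},(C')^{-1/2}\}$, which is admissible by Lemma 1(ii). Since $D_*=C$ at $1$ and wherever $\varphi'\ne0$,

$$\mathcal Q_C(\varphi)=\mathcal Q_{D_*}(\varphi)\le\mathcal E(q)+\delta/2.$$

Let $\delta\to0$ and $n\to\infty$. ∎

**Remark 1.** The cases $s(q)=1$ and $s(q)<1$ are the RS and full-RSB cases of [16, Props. 1 and 2]. The truncation is needed because at $T=0$ the series for $C$ has radius of convergence one.

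**Proposition 4.** For $\epsilon,\delta>0$, all large $K$ and all $B\subset\mathbb R^K$,

$$\Theta(B^{-\delta})-\epsilon\le\mathbb E\sup_{B\cap\mathbb S}\mathcal L_H\le\Theta(B^\delta)+\epsilon.$$

*Proof.* For fixed $d$, we first show that

$$\mathbb E\max_{1\le|J|\le d}\ \sup_{u\in\mathbb R^J,\,|u|\le1}\Big|\max_{x_J=u}H(x)-\mathcal E(|u|^2)\Big|\to0.\tag{S5}$$

For $u$ in a fixed finite net, this follows from Proposition 3 and Gaussian concentration. Indeed, there are only polynomially many sets $J$, and the variance of $H$ is at most $1/K$. If $|u-u'|\le\eta$, the points $(u,\sqrt{1-|u|^2}\,y)$ and $(u',\sqrt{1-|u'|^2}\,y)$ are within distance $\eta+\sqrt{2\eta}$. Lemma 2 and the continuity of $\mathcal E$ then extend the claim to all $u$.

Choose $\delta'\le\delta/2$ with $\kappa\delta'^2/12\le\epsilon/4$. For $|t|\le1$, let $J(t)=\{1\}\cup\{\mu:|t_\mu|>\delta'\}$, and let $\bar t$ be $t$ with the other coordinates set to zero. Then

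$$|J(t)|\le1+\delta'^{-2},\qquad\|t-\bar t\|_\infty\le\delta',\qquad0\le\|t\|_4^4-\|\bar t\|_4^4\le\delta'^2.$$

For $x\in B\cap\mathbb S$ we have $\bar x\in B^\delta$. Up to the error in (S5), $\mathcal L_H(x)\le\Theta(\bar x)+\epsilon/4$. This proves the upper bound.

For the lower bound, take $t\in B^{-\delta}$ with $|t|\le1$, and put $J=J(t)$. Let $x^*$ maximize $H$ on $\{x_J=t_J\}$. By rotation invariance, $x^*_{J^c}$ can be taken uniform on its sphere. So $\|x^*_{J^c}\|_\infty\le\delta'$ with probability tending to one, and then $x^*\in B$. By (S5) and the monotonicity of $\mathcal E$, with probability tending to one,

$$\mathcal L_H(x^*)\ge\Theta(\bar t)-\epsilon/4\ge\Theta(t)-\epsilon/2.$$

Gaussian concentration turns this into the bound in expectation. ∎

## 5. Statistical mechanics of learning from small datasets

**Theorem 1.** Fix $0\le T<1$ and assume (2). For $\epsilon,\delta>0$ and any deterministic sets $B\subset\mathbb R^K$, w.h.p.

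$$\Theta(B^{-\delta})-\epsilon\;\le\;\frac{F(B)-g}{R\tau^4}\;\le\;\max\{\Theta(B^\delta),-1/\epsilon\}+\epsilon.$$

How late one must go in the sequence (2) does not depend on $B$.

*Proof.* We may assume $\delta\le1$. All estimates below hold w.h.p.

*Step 1: the hidden layer.* Define

$$W(z,B)=-\frac{|z|^2}2+\frac TN\log\sum_{\hat m(\sigma)\in B}\exp\Big(\frac1T\sum_i\sigma_iX_i\cdot z\Big).$$

With $n=N^{-1}\sum_i\sigma_iX_i$, we have $-\mathcal H/N=z\cdot n-\frac12|z|^2+\frac12|z-n|^2$. The operator norm of $X/\sqrt N$ tends to $1+\sqrt\alpha$ [22], so $|n|\le2$ for every $\sigma$. Using a $\tau^4$-net of the ball of radius two,

$$\sup_{|z|\le2}W(z,B)\le F(B)\le\sup_{|z|\le2}W(z,B)+\frac{\tau^8}2+T\frac KN\log(1+4\tau^{-4}).\tag{S6}$$

The last two terms are $o(\tau^4)$, because $K/N=O(\tau^8)$.

*Step 2: the radius.* Let

$$\Phi(z)=W(z,\mathbb R^K)=-\frac{|z|^2}2+\frac1N\sum_if(X_i\cdot z).$$

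For $|z|<z_0$, the Lipschitz bound on $f$ and Lemma 2 give $\Phi(z)\le f(0)+z_0+O(\tau^4)\le g-z_0$. For $z_0\le|z|\le2$, Proposition 1 and Lemma 2 give

$$\Phi(z)=G(|z|^2)-\frac{|z|^2}2+\tau^4\Big[-\tfrac13G''(|z|^2)\|z\|_4^4+\sqrt\gamma\,Y(z,0)+o(1)\Big].$$

By Lemmas 1(i) and 2, we can choose $\delta'\le R\delta/2$ so that, for all $x\in\mathbb S$ and $0\le\varrho\le2$,

$$\begin{aligned}\Phi(Rx)&\ge g+R\tau^4(\mathcal L_Y(x)-\epsilon),\\\Phi(\varrho x)&\le g+R\tau^4(\mathcal L_Y(x)+\epsilon)&&\text{if }|\varrho-R|\le\delta',\\\Phi(\varrho x)&\le g-1/L&&\text{otherwise.}\end{aligned}\tag{S7}$$

*Step 3: the magnetizations follow the hidden layer.* Let $B_z=\{t:\|t-z/R\|_\infty>\delta\}$. If $\hat m(\sigma)\in B_z$, then one of the $2K$ vectors $h=\pm\tau R\delta\,\mathbf e_\mu$ satisfies $h\cdot(m-\tau z)\ge|h|^2$. Add the nonnegative quantity $N[h\cdot(m-\tau z)-|h|^2]$ to $\sum_i\sigma_iX_i\cdot z$, and then sum over all $\sigma$. This gives

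$$W(z,B_z)\le\max_h\Big\{-\frac{|z|^2}2+\frac1N\sum_if(X_i\cdot z+\xi_i\cdot h)-\tau h\cdot z-|h|^2\Big\}+\frac{T\log2K}N.$$

For $z_0\le|z|\le2$, the average of $f$ is at most $G(v)+O(\tau^4)\le g+v/2+O(\tau^4)$, with $v$ as in Proposition 1. The terms in $z$ cancel, leaving

$$W(z,B_z)\le g-\tfrac12R^2\delta^2\tau^2+O(\tau^4).\tag{S8}$$

This loss, of order $\tau^2$, dominates the scale $\tau^4$.

*Step 4: conclusion.* In (S6), the bounds (S7) and (S8) allow us to discard all $z$ with $\big||z|-R\big|>\delta'$, and all configurations in $B_z$. If a configuration with $\hat m\in B$ remains, then $z/|z|\in B^{2\delta}$. Hence

$$\frac{F(B)-g}{R\tau^4}\le\max\Big\{\sup_{B^{2\delta}\cap\mathbb S}\mathcal L_Y,\,-1/\epsilon\Big\}+2\epsilon.$$

Conversely, let $x\in B^{-\delta}\cap\mathbb S$ and $z=Rx$. Then $B\cup B_z=\mathbb R^K$. Since $\Phi(z)=g+O(\tau^4)$, (S8) gives $W(z,B)\ge\Phi(z)-T\log2/N$. Hence

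$$\frac{F(B)-g}{R\tau^4}\ge\sup_{B^{-\delta}\cap\mathbb S}\mathcal L_Y-2\epsilon.$$

Apply Propositions 2 and 4, and rename $\epsilon$ and $\delta$. ∎

## 6. The phase diagram

Put $\theta(q)=\frac\kappa{12}q^2+\sqrt\gamma\,\mathcal E(q)$. The profile seen by one archetype, with all other magnetizations left free, is

$$\Psi(q):=\sup_{t_1^2=q}\Theta(t)=\max_{0\le u\le1-q}\Big[\theta(q+u)-\frac\kappa6qu\Big].\tag{S9}$$

The second form holds because, for a given total weight $u$ on the other coordinates, it is best to put all of it on one of them.

**Proposition 5.** The function $\Gamma$ of (7) increases strictly from $0$ to $\gamma_c$ on $(0,q_c]$, and decreases strictly to $0$ on $[q_c,1)$. Here $q_c=2s_c/3>1/2$, and $s_c$ is the maximizer in (6). Moreover:

(i) If $\gamma\ge\gamma_c$, then $\Psi=\theta$ is strictly decreasing and $\Theta$ has no nonzero local maximum.

(ii) If $\gamma<\gamma_c$, then $\Psi$ has a strict local maximum at $q_*$, and the nonzero local maxima of $\Theta$ are exactly $\pm\sqrt{q_*}\,\mathbf e_\mu$. (For $\gamma=0$, $q_*=1$.)

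*Proof.* We have $\Gamma=\kappa^2q^2/(9\Lambda)$, which vanishes at both endpoints. By (S3),

$$(\log\Gamma)'=\frac2q-\frac1{s(q)-q}.$$

This is positive exactly when $q/s(q)<2/3$, so Lemma 3 gives the shape of $\Gamma$. Maximizing (7) first over $q$ gives $q=2s/3$ and the value (6). Either $s_c=1$ or $\ell(s_c)=3$. By Lemma 1(iii), $s_c\ge\sqrt8/3$, and so $q_c>1/2$. Also,

$$\theta'(q)=\tfrac12\sqrt{\Lambda(q)}\,\big(\sqrt{\Gamma(q)}-\sqrt\gamma\big).\tag{S10}$$

If $t$ has two nonzero coordinates, then $\Theta$ is strictly convex under transfers between their squares at fixed sum. Such a point is not a local maximum. A nonzero local maximum therefore lies on an axis, at a local maximum of $\theta$. Together with (S9) and (S10), this proves (i) and leaves only the stated candidates in (ii).

The case $\gamma=0$ of (ii) is immediate. For $\gamma>0$, write $t_1^2=q$ and $|t|^2=q+u$. Concavity of $\mathcal E$ gives

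$$\Theta(t)\le\theta(q)+u\Big[\frac\kappa{12}(1-q)+\sqrt\gamma\,\mathcal E'(q)\Big].$$

At $q_*$ we have $\sqrt\gamma\,\mathcal E'(q_*)=-\kappa q_*/6$, so the bracket equals $\frac\kappa{12}(1-3q_*)<0$. Near $q_*$ it follows that $\Psi=\theta$, attained only at $u=0$. By (S10), $q_*$ is a strict local maximum of $\theta$. ∎

**Definition 5.** The network has an *$\epsilon$-well* if, for some $t\in[0,1-\epsilon]$, with probability tending to one as $N\to\infty$,

$$F(\hat m_1>t+\epsilon)\ge F(t\le\hat m_1\le t+\epsilon)+\epsilon\tau^4.$$

Let $\alpha_c^\epsilon(T,r,M)$ be the supremum of those $\bar\alpha$ for which there is an $\epsilon$-well at every load in $(0,\bar\alpha)$.

**Theorem 2.** Fix $0\le T<1$. Along any sequence with $\rho\to\infty$ and $M/\rho^2\to\infty$,

$$\lim_{\epsilon\downarrow0}\,\liminf\,\rho^4\alpha_c^\epsilon=\lim_{\epsilon\downarrow0}\,\limsup\,\rho^4\alpha_c^\epsilon=\gamma_c(T).$$

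Moreover, under (2) with $\gamma\ge\gamma_c$, there is eventually no $\epsilon$-well for any fixed $\epsilon$.

*Proof.* Let $\gamma\ge\gamma_c$. Apply Theorem 1 with $\delta=\epsilon/2$ and error $\epsilon/4$, and use Proposition 5(i). With $p=(t+\epsilon/2)^2$, w.h.p.

$$F(\hat m_1>t+\epsilon)\le g+R\tau^4\big(\theta(p)+\epsilon/4\big),\qquad F(t\le\hat m_1\le t+\epsilon)\ge g+R\tau^4\big(\theta(p)-\epsilon/4\big).$$

Since $R\le1$, there is no $\epsilon$-well. This also gives $\limsup\rho^4\alpha_c^\epsilon\le\gamma_c$.

Now fix $\gamma_0<\gamma_c$. For each $\gamma\in[0,\gamma_0]$, Proposition 5(ii) provides $t\in(0,\sqrt{q_*})$ with $\Psi(t^2)<\Psi(q_*)$. The function $\Psi$ is jointly continuous in $(q,\gamma)$. Theorem 1 therefore gives an $\epsilon$-well for all sufficiently small $\epsilon$, uniformly for scaled loads in a neighbourhood of $\gamma$. By compactness, there is $\epsilon_0>0$ such that every $\epsilon\le\epsilon_0$ works on all of $[0,\gamma_0]$.

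If $\liminf\rho^4\alpha_c^\epsilon<\gamma_0$ for such an $\epsilon$, we could choose loads without an $\epsilon$-well along a subsequence satisfying (2) with $\gamma\le\gamma_0$. This is a contradiction. Let $\gamma_0\uparrow\gamma_c$. ∎

**Remark 2.** For $T>0$, start Glauber dynamics from the Gibbs measure conditioned on the well $\{\hat m_1>t+\epsilon\}$. At each step its law is dominated by the Gibbs measure divided by the mass of the well. Hence it leaves the well within $n$ steps with probability at most $ne^{-N\epsilon\tau^4/T}$.

**Corollary 1 (equilibrium transition).** Let

$$\gamma_e(T)=\Big(\frac\kappa{12}\max_{0<q\le1}\frac{q^2}{\mathcal E(0)-\mathcal E(q)}\Big)^2.$$

Then $0<\gamma_e<\gamma_c$. Fix $\delta>0$ and assume (2). The following hold w.h.p., outside a set of exponentially small Gibbs mass (at $T=0$, for every ground state):

- if $\gamma>\gamma_e$, then $\|\hat m\|_\infty\le\delta$;
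- if $\gamma<\gamma_e$, then $\hat m$ is within $\ell^\infty$-distance $\delta$ of one of the points $\pm\sqrt{q_*}\,\mathbf e_\mu$.

*Proof.* By (S10), the unique global maximizer of $\theta$ is $0$ for $\gamma>\gamma_e$ and $q_*$ for $\gamma<\gamma_e$. At $\gamma_c$ the function $\theta$ is strictly decreasing, so $\gamma_e<\gamma_c$. With $p=|t|^2$,

$$\Theta(t)\le\theta(p)-\frac\kappa{12}\,p\,\big(p-\|t\|_\infty^2\big).$$

Thus, uniformly in $K$, near-maximizers of $\Theta$ are close to the stated points. Apply Theorem 1 to $\mathbb R^K$ and to the complement of the $\delta$-neighbourhood of those points. ∎

**Corollary 2 (validity of the RS threshold).** In the limit (2), the RS equations of [3] predict the threshold $\gamma_c^{\rm RS}=4\kappa^2/(243\,C(1))$. There is $T_*\in(0,1/3]$ such that $\gamma_c=\gamma_c^{\rm RS}$ for $T_*\le T<1$, and $\gamma_c>\gamma_c^{\rm RS}$ for $0\le T<T_*$.

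*Proof.* Put $m(n)=\mathbb Ef'(n+\varsigma Z)$ and $Q=\mathbb Ef'(n+\varsigma Z)^2$. The RS equations are

$$m=n\big[1+\rho(1-m')\big],\qquad\varsigma^2=\rho n^2+\frac{\alpha Q}{(1-m')^2}.$$

For $n>0$, set $q=\rho n^2/\varsigma^2\in(0,1)$. The equations become

$$(1+\rho)(1-m')=\frac mn-m',\qquad\alpha=\frac{\varsigma^2(1-q)(1-m')^2}{Q}.$$

By (S1), both $m/n$ and $m'$ equal $2G'(\varsigma^2)(1+O(1/\rho))$. So, for large $\rho$, the first equation has a solution $\varsigma$ for each $q$, and it forces $\varsigma\to R$. Its right side is then $(1+o(1))\kappa n^2/(3R^3)$. Substituting in the second equation,

$$\alpha\rho^4=\frac{\kappa^2q^2(1-q)}{9\,C(1)}+o(1).$$

This is (7) with $s=1$, and its maximum over $q$ is $\gamma_c^{\rm RS}$.

The logarithmic derivative of $s^3/C(s)$ is $(3-\ell(s))/s$. Hence $\gamma_c=\gamma_c^{\rm RS}$ if $\ell(1)\le3$, and $\gamma_c>\gamma_c^{\rm RS}$ otherwise. At $T=0$, $\ell(1)=\infty$.

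For $T>0$ put $y=R/T$. Equation (3) gives $T=\mathbb E\,\mathrm{sech}^2(yZ)$, so $y$ decreases in $T$ and $C(1)=1-T$. Since $R^2\le C(1)$,

$$\ell(1)=\frac{y^2\,\mathbb E\,\mathrm{sech}^4(yZ)}{\mathbb E\tanh^2(yZ)}\le\frac1T.$$

For $T\le1/2$,

$$\frac{d\log\ell(1)}{d\log y}=2+\frac{\mathbb EZ^2\mathrm{sech}^4(yZ)}{\mathbb E\,\mathrm{sech}^4(yZ)}-\frac{\mathbb EZ^2\tanh^2(yZ)}{\mathbb E\tanh^2(yZ)}>2-\frac1{1-T}\ge0.$$

Finally, $\ell(1)\to\infty$ as $T\to0$. So $\ell(1)$ crosses $3$ exactly once, at a temperature $T_*\le1/3$. ∎

**Remark 3.** The condition $M\gg\rho^2$ is necessary for (6). Suppose instead that $T>0$ and $\rho^2/M\to c\in(0,\infty)$. The quartic term of $\log|\psi(u)|$ is $-(1+o(1))u^4/(12M)$, and $w$ decays exponentially. Proposition 1 therefore holds with $\|z\|_4^4/M$ added to $\|\tau z+h\|_4^4$. The remaining proofs go through with $\kappa$ replaced by $(1+c)\kappa$, giving

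$$\alpha_c\sim\gamma_c(T)\,\big(\rho^{-2}+M^{-1}\big)^2.$$

In this range the dataset entropy alone no longer determines the critical load.

## References

1. J. J. Hopfield, *Proc. Natl. Acad. Sci. USA* **79** (1982) 2554.
2. D. J. Amit, H. Gutfreund, H. Sompolinsky, *Phys. Rev. Lett.* **55** (1985) 1530.
3. F. Alemanno, M. Aquaro, I. Kanter, A. Barra, E. Agliari, *Supervised Hebbian learning*, arXiv:2203.01304.
4. A. Barra, G. Genovese, P. Sollich, D. Tantari, *Phase diagram of restricted Boltzmann machines and generalised Hopfield networks with arbitrary priors*, arXiv:1702.05882.
5. L. Leuzzi, A. Patti, F. Ricci-Tersenghi, *A generalized Hopfield model to store and retrieve mismatched memory patterns*, arXiv:2204.04520.
6. L. Albanese, A. Alessandrelli, A. Annibale, A. Barra, *Unsupervised and supervised learning by dense associative memory under replica symmetry breaking*, arXiv:2312.09638.
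7. M. Stojnic, *Capacity of the Hopfield-Hebbian dynamics with correlated patterns*, arXiv:2610.38437.
8. A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat, *Free energy of the Hopfield model*, arXiv:2611.03306.
9. F. Camilli, P. Contucci, E. Mingione, *The solution of the Hopfield model with Gaussian patterns*, arXiv:2610.32618.
10. H. Steffan, R. Kühn, *Replica symmetry breaking in attractor neural network models*, arXiv:cond-mat/9404036.
11. C. M. Newman, *Neural Networks* **1** (1988) 223.
12. A. Bovier, V. Gayrard, *Probab. Theory Relat. Fields* **107** (1997) 61.
13. A. Montanari, K. Zhou, *Overparametrized linear dimensionality reductions*, arXiv:2206.06526.
14. P. Carmona, Y. Hu, *Ann. Inst. H. Poincaré Probab. Stat.* **42** (2006) 215.
15. E. Subag, *Free energy landscapes in spherical spin glasses*, arXiv:1804.10576.
16. W.-K. Chen, A. Sen, *Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed p-spin models*, arXiv:1512.08492.
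17. A. Jagannath, I. Tobasco, *Commun. Math. Phys.* **352** (2017) 979.
18. D. F. Andrews, C. L. Mallows, *J. R. Stat. Soc. B* **36** (1974) 99.
19. U. Haagerup, *Studia Math.* **70** (1981) 231.
20. A. W. van der Vaart, J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer (1996).
21. S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press (2013).
22. Y. Q. Yin, Z. D. Bai, P. R. Krishnaiah, *Probab. Theory Relat. Fields* **78** (1988) 509.
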